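\documentclass[10pt,reqno,oneside]{amsart}
\usepackage[body={145mm,215mm}]{geometry}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{trm}{Theorem}[section]
\newtheorem{lem}[trm]{Lemma}
\newtheorem{prop}[trm]{Proposition}
\newtheorem{cor}[trm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[trm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\XX}{\mathcal X}
\newcommand{\EE}{\mathcal E}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\step}[1]{\medskip\noindent\underline{#1:}}

\begin{document}

\title[Sharp damping conditions for a beam with nonlinear feedback]{Sharp damping conditions for an Euler-Bernoulli beam with a nonlinear dynamic feedback system}
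\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study an Euler-Bernoulli beam whose tip body is coupled to nonlinear springs, nonlinear dampers, and strictly passive nonlinear controllers of class $C^2$. Every solution of finite energy is shown to approach the set of equilibria in norm, provided that the torque damper vanishes at zero velocity to order at most $3/2$, or the force damper to order at most $4$. Both exponents are optimal. If both are exceeded, a four-dimensional strictly passive controller can move the energy of a classical solution to arbitrarily high frequencies, so that it does not decay. For nondegenerate dampers and locally exponentially stable controllers we also obtain the optimal rate $o(1/t)$ for the norm of classical solutions.
\end{abstract}

\maketitle

\section{Introduction}

We consider a homogeneous Euler-Bernoulli beam which is clamped at $x=0$ and carries a rigid body at $x=L$. Its deflection $u(t,x)$ satisfies
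\begin{equation}\label{beam}
\rho u_{tt}+\Lambda u''''=0,\qquad u(t,0)=u'(t,0)=0,
\end{equation}
where primes denote $x$-derivatives. We collect the angle and the position of the tip in $q=(q_1,q_2):=(u'(t,L),u(t,L))$ and write $p:=\dot q$ for the tip velocities. The body has mass $M$ and moment of inertia $J$, and it obeys
\begin{subequations}\label{tip}
\begin{align}
Ju_{tt}'(t,L)+\Lambda u''(t,L)&=-d_1(p_1)-k_1(q_1)-c_1(z_1),\\
Mu_{tt}(t,L)-\Lambda u'''(t,L)&=-d_2(p_2)-k_2(q_2)-c_2(z_2).
\end{align}
\end{subequations}
Here $d_j$ are dampers, $k_j$ are springs, and $c_j(z_j)$ are the outputs of strictly passive controllers with states $z_j\in\R^{n_j}$,
\begin{equation}\label{ctrl}
\dot z_j=a_j(z_j)+b_j(z_j)p_j,\qquad j=1,2.
\end{equation}

For linear feedback, the stability of this hybrid system has been studied since \cite{LM,Rao}. The decay is not exponential, and recent polynomial estimates can be found in \cite{FP,Zhou}. The nonlinear model \eqref{beam}--\eqref{ctrl} is due to Mileti\'c, St\"urzer, Arnold, and Kugi \cite{MSAK}, who built on \cite{MSA}. Assuming $d_1'(0)>0$ and $d_2'(0)>0$, they obtained precompactness and asymptotic stability for classical solutions. Mild solutions were covered only for linear springs.

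Other nonlinear results concern special types of feedback. Controllers of mass-spring-damper type are treated in \cite{LZR,RZL,SZ,EJP}, and static damping in \cite{CZ,Van}. The work closest to ours regarding decay rates is by Paunonen and Seifert \cite{PS}. For a possibly inhomogeneous beam with nondegenerate monotone dampers, and without springs or controllers, they prove that mild solutions tend to zero and that classical solutions are $O(t^{-1/2})$. Their argument uses the contractivity of the flow, which is not available for \eqref{beam}--\eqref{ctrl}.

Our aim is to determine how much damping the full system needs. Since the energy is strictly decreasing, one may hope that passivity alone forces convergence. This turns out to be false. For the dampers $d_j(s)=|s|^{m_j-1}s$ with $m_j\ge1$ we prove the following (Corollary~\ref{classif}):
\begin{quote}
\emph{All finite energy solutions approach the set of equilibria, for every admissible choice of springs and controllers, if and only if $m_1\le 3/2$ or $m_2\le4$.}
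\end{quote}
The positive part (Theorem~\ref{main}) holds for general dampers. It extends the main result of \cite{MSAK} from classical to all mild solutions, it needs a lower bound on only one damper, and this damper may be degenerate. The counterexample (Theorem~\ref{counter}) is a classical solution, and it exists for $d_1(s)=d_2(s)=s^5$. In the nondegenerate case we also prove the optimal rate $o(1/t)$ (Theorem~\ref{rate}).

The exponents come from comparing two time scales. A controller of class $C^2$ needs a time of order $n^5$ to transport energy to the $n$-th mode. In this mode the tip velocities are $p_1\sim n^{-2}$ and $p_2\sim n^{-1}$. So the dampers remove an energy of order $n^5(n^{-2(m_1+1)}+n^{-(m_2+1)})$ in the meantime. In the proofs, we adapt the integration by parts in time from \cite{MSA,MSAK} to difference quotients, and we compare two different step sizes. Obtaining compactness from time increments is a classical device for damped wave equations, cf.~\cite{Ha83}. The decay rate combines weak observability with interpolation, as in \cite{AT,PS}.

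Section~\ref{S2} contains the assumptions, and Sections~\ref{S3} and~\ref{S4} set up and solve the evolution problem. In Section~\ref{S5} we identify the possible limits. Convergence is proved in Section~\ref{S6}, the counterexample is constructed in Section~\ref{S7}, and Section~\ref{S8} is devoted to the decay rate. The spectral analysis of the beam is deferred to the Appendix.

\section{Preliminaries}\label{S2}

The constants $\rho,\Lambda,J,M,L$ are positive. Throughout the paper we assume for $j=1,2$:
\begin{description}
\item[(A1)] $d_j$ is locally Lipschitz continuous, non-decreasing in a neighborhood of $0$, and $s\,d_j(s)>0$ for $s\ne0$.
\item[(A2)] $k_j\in C^2(\R)$, and $V_{k_j}(s):=\int_0^sk_j(\sigma)\dd\sigma\ge0$ for all $s\in\R$.
\item[(A3)] $a_j,b_j,c_j$ are of class $C^2$ with $a_j(0)=0$. There is a storage function $V_j\in C^2(\R^{n_j})$ with $V_j(0)=0$ and $V_j(z_j)\to\infty$ as $|z_j|\to\infty$, such that
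\[
V_j>0\ \text{ and }\ \nabla V_j\cdot a_j<0\ \text{ on }\R^{n_j}\setminus\{0\},\qquad \nabla V_j\cdot b_j=c_j\ \text{ on }\R^{n_j}.
\]
\end{description}
It follows that $k_j(0)=c_j(0)=0$ and $K_j:=k_j'(0)\ge0$. We set $\kappa_j(s):=k_j(s)-K_js$. The following condition is assumed only where this is stated:
\begin{description}
\item[(D)] $\displaystyle\liminf_{s\to0}\frac{|d_1(s)|}{|s|^{3/2}}>0\quad$ or $\quad\displaystyle\liminf_{s\to0}\frac{|d_2(s)|}{s^{4}}>0$.
\end{description}
The setting of \cite{MSAK} is a special case of (A1)--(A3) and (D). It additionally requires $d_j\in C^2$, $d_j'(0)>0$, $K_j>0$, $V_{k_j}(s)>0$ for $s\neq0$, $\operatorname{Hess}V_j(0)>0$, and $\det Da_j(0)\neq0$.

For $q\in\R^2$ let $u^q$ be the cubic polynomial with $u^q(0)=(u^q)'(0)=0$, $(u^q)'(L)=q_1$, and $u^q(L)=q_2$. The potential energy of this configuration is
\[
W(q):=\Lambda\Big(\frac{2q_1^2}{L}-\frac{6q_1q_2}{L^2}+\frac{6q_2^2}{L^3}\Big)+V_{k_1}(q_1)+V_{k_2}(q_2),
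\]
and a direct computation gives
\begin{equation}\label{gradW}
\nabla W(q)=\big(\Lambda(u^q)''(L)+k_1(q_1),\,-\Lambda(u^q)'''(L)+k_2(q_2)\big).
\end{equation}
Hence the equilibria of \eqref{beam}--\eqref{ctrl} are given by $u=u^q$, $z_1=z_2=0$ with
\[
q\in\EE:=\{q\in\R^2:\nabla W(q)=0\}.
\]

\begin{rem}\label{equil}
If $sk_j(s)\ge0$ for all $s$ and $j=1,2$, then $q\cdot\nabla W(q)>0$ for $q\ne0$, and $\EE=\{0\}$. Positivity of $V_{k_j}$ is not enough for this. For $\Lambda=L=1$, $V_{k_1}(s)=s^2$, and $V_{k_2}(s)=s^2\e^{8(1-s)}$, the function $u=2x^2-x^3$ is an equilibrium. Thus the convergence to zero stated in \cite{MSAK} needs the additional hypothesis $\EE=\{0\}$.
\end{rem}

We write $f\lesssim g$ if $f\le Cg$, and $f\asymp g$ if $f\lesssim g\lesssim f$. The constants may depend on the system and on the solution at hand, but not on times, step sizes, or mode numbers.

\section{Formulation as an Evolution Equation}\label{S3}

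Let $\tilde H^n_0:=\{u\in H^n(0,L):u(0)=u'(0)=0\}$. The state of the beam is $w=[u,v,\xi,\psi]^\top\in\XX:=\tilde H_0^2\times L^2(0,L)\times\R^2$, with the Hilbert norm
\[
\|w\|^2:=\int_0^L\big(\Lambda|u''|^2+\rho|v|^2\big)\dd x+\frac{|\xi|^2}J+\frac{|\psi|^2}M+K_1|u'(L)|^2+K_2|u(L)|^2.
\]
On $D(A):=\{w:u\in\tilde H_0^4,\ v\in\tilde H_0^2,\ \xi=Jv'(L),\ \psi=Mv(L)\}$ we define
\[
Aw:=\Big[v,\ -\tfrac\Lambda\rho u'''',\ -\Lambda u''(L)-K_1u'(L),\ \Lambda u'''(L)-K_2u(L)\Big]^\top.
\]
Moreover, let $Bf:=[0,0,f_1,f_2]^\top$ for $f\in\R^2$, and $Qw:=(u'(L),u(L))$. Then $B^*w=(\xi/J,\psi/M)$, $QB=0$, and $QA=B^*$ on $D(A)$. We abbreviate $d(p):=(d_1(p_1),d_2(p_2))$, and likewise $\kappa(q)$ and $c(z)$. The system becomes an equation for $y=(w,z_1,z_2)\in\HH:=\XX\times\R^{n_1}\times\R^{n_2}$:
\begin{equation}\label{ivp}
\dot w=Aw-B\big(d(p)+h\big),\qquad \dot z_j=a_j(z_j)+b_j(z_j)p_j,
\end{equation}
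where $p=B^*w$, $q=Qw$, and $h:=\kappa(q)+c(z)$. The next lemma is proved in the Appendix.

\begin{lem}\label{spec}
The operator $A$ is skew-adjoint and has a compact inverse. The complexification of $\XX$ has an orthonormal basis $(e_n)_{n\in\Z\setminus\{0\}}$ with $Ae_n=\ii\lambda_ne_n$, $e_{-n}=\bar e_n$, and $\beta_n:=B^*e_n\in\R^2$. For some $n_*\in\mathbb N$ there holds:
\begin{enumerate}
\item[(i)] $|\lambda_n|\asymp n^2$, and $|\lambda_n-\lambda_m|\gtrsim|n|+|m|$ if $|n|\ge n_*$ and $m\neq n$.
\item[(ii)] $|\beta_{n,1}|\asymp n^{-2}$ and $|\beta_{n,2}|\asymp|n|^{-1}$ for $|n|\ge n_*$.
\item[(iii)] $B^*$ is injective on every eigenspace of $A$.
\end{enumerate}
\end{lem}

We write $w_n:=\la w,e_n\ra$ and $\|w\|_\sigma^2:=\sum_n|n|^{2\sigma}|w_n|^2$. Recall Ingham's theorem \cite{Ing}: if real numbers $\mu_n$ have mutual distances at least $\delta>0$, then $\int_0^T|\sum_n\gamma_n\e^{\ii\mu_ns}|^2\dd s\le C_T\sum_n|\gamma_n|^2$ for all $T$, and the reverse inequality holds with another constant if $T>2\pi/\delta$. We apply it to the distinct eigenvalues of $A$. By Lemma~\ref{spec} there is a $T_0>0$ such that
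\begin{gather}
\|B^*\e^{sA}w\|_{L^2(0,2)}\lesssim\|w\|_{-1},\qquad\|B^*\e^{sA}w\|_{H^1(0,2)}\lesssim\|w\|_{1},\label{adm}\\
\|w\|_{-1}\lesssim\|B^*\e^{sA}w\|_{L^2(0,T_0)}.\label{obs}
\end{gather}
The dual form of the upper bound is
\begin{equation}\label{bessel}
\sum_n\Big|\int_0^1F(s)\e^{-\ii\lambda_ns}\dd s\Big|^2\lesssim\|F\|_{L^2(0,1)}^2.
\end{equation}

\section{Existence of Solutions}\label{S4}

Let $w$ and $\bar w$ be real mild solutions of $\dot w=Aw+Bf$ with continuous inputs $f$ and $\bar f$. Then $\e^{-tA}w(t)$ and $\e^{-tA}\bar w(t)$ are of class $C^1$. Since $\e^{tA}$ is unitary, we get
\begin{equation}\label{prod}
\frac{\mathrm d}{\mathrm dt}\la w,\bar w\ra=f\cdot B^*\bar w+\bar f\cdot B^*w.
\end{equation}
Also $A^{-1}w$ is of class $C^1$, with derivative $w+A^{-1}Bf$. Since $Q=B^*A^{-1}$ and $B^*A^{-1}B=QB=0$, the relation $\dot q=p$ holds for mild solutions, too. The total energy is
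\[
H(y):=\frac12\int_0^L\big(\Lambda|u''|^2+\rho|v|^2\big)\dd x+\frac{\xi^2}{2J}+\frac{\psi^2}{2M}+\sum_{j=1}^2\big(V_{k_j}(q_j)+V_j(z_j)\big).
\]
It is continuous and has bounded sublevel sets, and $H(y)\to0$ if and only if $y\to0$.

\begin{prop}\label{exist}
For every $y_0\in\HH$, \eqref{ivp} has a unique mild solution $y\in C([0,\infty);\HH)$ with $y(0)=y_0$. It is bounded, and
\begin{equation}\label{energy}
\frac{\mathrm d}{\mathrm dt}H(y)=-\sum_{j=1}^2\big(d_j(p_j)p_j-\nabla V_j(z_j)\cdot a_j(z_j)\big)\le0.
\end{equation}
If $w(0)\in D(A)$, the solution is classical, and $\dot w$ is a mild solution of the beam equation with input $\dot f$, where $f=-d(p)-h$.
\end{prop}

\begin{proof}
The nonlinear terms are Lipschitz continuous on bounded sets. So a unique mild solution exists as long as it stays bounded \cite[Theorem 6.1.4]{Pazy}. The identity \eqref{energy} follows from \eqref{prod}, $\dot q=p$, and (A3), and it excludes blowup. If $w(0)\in D(A)$, Gronwall's lemma applied to $y(\cdot+\tau)-y$ shows that $y$, and hence $f$, is locally Lipschitz continuous in time. We may then differentiate $w(t)=\e^{tA}w(0)+\int_0^t\e^{sA}Bf(t-s)\dd s$, which gives the last assertion.
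\end{proof}

\section{$\omega$-limit Set}\label{S5}

We fix a mild solution. The function $h$ is of class $C^1$, and
\begin{equation}\label{hdot}
\dot h_j=\alpha_j+\nu_jp_j,\qquad\alpha_j:=(\nabla c_j\cdot a_j)(z_j),\qquad\nu_j:=\kappa_j'(q_j)+(\nabla c_j\cdot b_j)(z_j).
\end{equation}
By (A2) and (A3), $\alpha_j$ and $\nu_j$ are $C^1$ functions of time, and
\begin{equation}\label{hbound}
|\dot h|+|\dot\alpha_j|+|\dot\nu_j|\lesssim|p|+|z|\lesssim1.
\end{equation}
We remove the static response to $h$ by setting $\tilde w:=w-A^{-1}Bh$. Then $B^*\tilde w=p$, and in the mild sense
\begin{equation}\label{wtilde}
\dot{\tilde w}=A\tilde w-Bd(p)-A^{-1}B\dot h.
\end{equation}
With $G(s):=B^*\e^{sA}A^{-1}B$, Duhamel's formula yields
\begin{gather}
B^*\e^{sA}\tilde w(t)=p(t+s)+r^d(s)+r^h(s),\label{duh}\\
r^d(s):=\int_0^s\dot G(s-\sigma)\,d(p(t+\sigma))\dd\sigma,\qquad r^h(s):=\int_0^sG(s-\sigma)\,\dot h(t+\sigma)\dd\sigma.\nonumber
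\end{gather}

The following weak convergence result is of a well-known type, cf.~\cite{Van,Ha01}.

\begin{lem}\label{weak}
There holds $d(p)\in L^2(\R^+)$, $p(t)\to0$, $z(t)\to0$, and
\begin{equation}\label{weakobs}
\|\tilde w(t)\|_{-1}\lesssim\|(p,z)\|_{L^2(t,t+T_0)}\to0\qquad(t\to\infty).
\end{equation}
In particular, $\tilde w(t)\rightharpoonup0$ in $\XX$.
\end{lem}

\begin{proof}
The right hand side of \eqref{energy} is integrable, and $d_j(s)^2\lesssim s\,d_j(s)$ on bounded sets. So $d(p)\in L^2(\R^+)$. The function $z$ is Lipschitz continuous. Since $B$ has finite rank, $\|B^*(\e^{sA}-I)\|\to0$ as $s\to0$, and so $p$ is uniformly continuous. The right hand side of \eqref{energy} is a continuous function of $(p,z)$ which vanishes only at the origin. Hence Barbalat's lemma gives $(p,z)\to0$. Finally, \eqref{weakobs} follows from \eqref{obs}, \eqref{duh}, and \eqref{hbound}.
\end{proof}

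Let $w^q:=[u^q,0,0,0]^\top$ and $y^q:=(w^q,0,0)$. Then $H(y^q)=W(q)$.

\begin{lem}\label{limit}
The set $\Gamma$ of limit points of $q(t)$ is a non-empty, compact, connected subset of $\EE$. The limit $\lim_{t\to\infty}\|\tilde w(t)\|$ exists. If it is zero, then $y(t)-y^{q(t)}\to0$ in $\HH$.
\end{lem}

\begin{proof}
The curve $q$ is bounded and continuous, so $\Gamma$ is non-empty, compact, and connected. By \eqref{gradW} we have $Aw^q=B(\kappa(q)-\nabla W(q))$. Therefore
\begin{equation}\label{static}
w-w^q-\tilde w=A^{-1}B\big(c(z)+\nabla W(q)\big).
\end{equation}
Every vector $A^{-1}Bf$ has the form $w^{q'}$ with $q'=QA^{-1}Bf$. So the $2\times2$ matrix $QA^{-1}B$ is invertible. We apply $Q$ to \eqref{static} and use $Q(w-w^q)=0$, $Q\tilde w\to0$, and $z\to0$. This gives $\nabla W(q(t))\to0$. Hence $\Gamma\subset\EE$, and both sides of \eqref{static} tend to zero. Since $\tilde w\rightharpoonup0$, it follows that
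\[
H(y(t))=\tfrac12\|\tilde w(t)\|^2+W(q(t))+o(1).
\]
The interval $W(\Gamma)$ consists of critical values of $W\in C^3(\R^2)$. By Sard's theorem it is a single point. Thus $W(q(t))$ converges, and so does $H(y(t))$. The remaining assertions follow.
\end{proof}

\section{Asymptotic Stability}\label{S6}

It remains to show that $\tilde w$ tends to zero along some sequence of times. After a shift in time we may assume that $p_j(t)$ lies in an interval on which $d_j$ is non-decreasing, for all $t\ge0$. For $0<\tau\le1\le T$ we define
\[
\delta_\tau F:=F(\cdot+\tau)-F,\qquad D_\tau F:=\tau^{-1}\delta_\tau F,\qquad\Delta(\tau,T):=\sup_{0<\sigma\le\tau}\|\delta_\sigma p\|_{L^2(0,T+1)}.
\]
Condition (D) enters only through the following lemma.

\begin{lem}\label{split}
Assume {\rm(D)}. Then there is a continuous $g\in L^5(\R^+)$ with the following property. For each $t\ge0$ the modes can be divided into two sets such that the corresponding parts of $\tilde w(t)=w^\sharp+w^\flat$ satisfy
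\begin{equation}\label{sharpflat}
\|w^\sharp\|_{-1}\lesssim g(t),\qquad\|w^\flat\|_1\lesssim1.
\end{equation}
Furthermore,
\begin{equation}\label{Delta}
\Delta(T^{-1/4},T)=o(T^{3/10})\qquad(T\to\infty).
\end{equation}
\end{lem}

\begin{proof}
Let $j$ be an index for which the inequality in (D) holds. By \eqref{energy} we have $p_1\in L^{5/2}(\R^+)$ if $j=1$, and $p_2\in L^5(\R^+)$ if $j=2$. We set
\[
g(t):=\big(\|p_j\|_{L^2(t,t+2)}+\|d(p)\|_{L^2(t,t+2)}\big)^{j/2}.
\]
Since $d(p)\in L^2\cap L^\infty$, H\"older's inequality and Fubini's theorem give $g\in L^5(\R^+)$. Note that $g$ is bounded, and $|r^d|\lesssim g(t)^{2/j}\lesssim g(t)$ on $[0,2]$.

\step{Step 1 (Regularity of $r^h$)} Since $G(0)=0$, the derivative $\dot r^h(s)=\int_0^s\dot G(s-\sigma)\dot h(t+\sigma)\dd\sigma$ is bounded on $[0,2]$, uniformly in $t$. The first row of $\dot G$ is $\sum_n\beta_{n,1}\beta_n^\top\e^{\ii\lambda_ns}$. It belongs to $H^1(0,2)$ by Ingham's theorem, because $|\lambda_n\beta_{n,1}|\,|\beta_n|\lesssim|n|^{-1}$. Hence the first component $r_1^h$ even has a uniformly bounded second derivative.

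\step{Step 2 (Splitting)} Fix $\chi\in C_c^\infty(0,1)$ with $\int\chi=1$, and write $F^{[n]}:=\int_0^1\chi(s)F(s)\e^{-\ii\lambda_ns}\dd s$. By Lemma~\ref{spec}(i) and four integrations by parts,
\[
\big(B^*\e^{sA}\tilde w(t)\big)^{[n]}=\beta_n\tilde w_n(t)+O(n^{-4}),\qquad|n|\ge n_*.
\]
Let $\varphi:=p_j(t+\cdot)+r_j^d$, so that $\|\varphi\|_{L^2(0,1)}\lesssim g(t)^{2/j}$. From \eqref{duh} and Lemma~\ref{spec}(ii) we obtain, for $|n|\ge n_*$,
\[
|\tilde w_n(t)|\le C|n|^{3-j}|\varphi^{[n]}|+\varepsilon_n,\qquad\varepsilon_n:=C|n|^{3-j}\big(|(r_j^h)^{[n]}|+n^{-4}\big).
\]
In both cases $\sum n^2\varepsilon_n^2\lesssim1$. For $j=2$ this is \eqref{bessel} applied to the derivative of $\chi r_2^h$. For $j=1$ it holds because $(r_1^h)^{[n]}=O(n^{-4})$ by Step 1.

Let $w^\flat$ consist of the modes with $|n|<n_*$ or $|\tilde w_n(t)|\le2\varepsilon_n$. Then $\|w^\flat\|_1\lesssim1$. The other modes satisfy $|\tilde w_n(t)|\le2C|n|^{3-j}|\varphi^{[n]}|$, and \eqref{bessel} gives $\|w^\sharp\|_{j-3}\lesssim g(t)^{2/j}$. For $j=2$ this is \eqref{sharpflat}. For $j=1$ we use in addition $\|w^\sharp\|_{-1}^2\le\|w^\sharp\|\,\|w^\sharp\|_{-2}$.

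\step{Step 3 (Increments of $p$)} By \eqref{duh},
\[
p(t+s)=\big(B^*\e^{sA}w^\sharp-r^d(s)\big)+\big(B^*\e^{sA}w^\flat-r^h(s)\big).
\]
According to \eqref{adm}, the first bracket is $O(g(t))$ in $L^2(0,2)$ and the second one is $O(1)$ in $H^1(0,2)$. So $\|\delta_\sigma p\|_{L^2(t,t+1)}\lesssim g(t)+\sigma$ for $0<\sigma\le1$. Squaring and integrating in $t$ yields
\[
\Delta(\tau,T)^2\lesssim1+\tau^2T+\int_0^{T+1}g^2\dd t.
\]
The integral is $o(T^{3/5})$ since $g\in L^5(\R^+)$. This proves \eqref{Delta}.
\end{proof}

Next we derive an energy balance for difference quotients. Its main term does not depend on the step size.

\begin{lem}\label{diff}
Let $I(t):=\sum_j\int_0^t\big(\dot\alpha_jp_j+\frac12\dot\nu_jp_j^2\big)\dd s$. For $0\le t\le T$ and $0<\tau\le1\le T$ there holds
\begin{equation}\label{diffid}
\frac12\|D_\tau w(t)\|^2-\frac12\|D_\tau w(0)\|^2+\int_0^tD_\tau d(p)\cdot D_\tau p\dd s=I(t)+O\big(1+T^{1/2}\Delta(\tau,T)\big).
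\end{equation}
\end{lem}

\begin{proof}
By \eqref{prod}, the left hand side equals $-\sum_j\int_0^tD_\tau h_j\,D_\tau p_j\dd s$. We fix $j$ and omit this index. Let $P(s):=D_\tau q(s)=\int_0^1p(s+\theta\tau)\dd\theta$. Then $\dot P=D_\tau p$, and both $P$ and $D_\tau h$ are bounded. By \eqref{hdot},
\[
D_\tau\dot h=D_\tau\alpha+(D_\tau\nu)\,p(\cdot+\tau)+\nu\dot P.
\]
We integrate by parts twice, the second time in the term $\nu\dot PP$, and get
\[
-\int_0^tD_\tau h\,\dot P\dd s=O(1)+\int_0^t\Big((D_\tau\alpha)P+(D_\tau\nu)\,p(\cdot+\tau)P-\frac12\dot\nu P^2\Big)\dd s.
\]
Now we insert $D_\tau\alpha(s)=\int_0^1\dot\alpha(s+\theta\tau)\dd\theta$, and the same for $\nu$. In the first two terms we replace $P(s)$ and $p(s+\tau)$ by $p(s+\theta\tau)$. In the third one we replace $P(s)$ by $p(s)$. All factors are bounded by \eqref{hbound}. So the error is at most a constant times $\sup_{\sigma\le\tau}\|\delta_\sigma p\|_{L^1(0,T+1)}\lesssim T^{1/2}\Delta(\tau,T)$. Shifting the variable of integration by $\theta\tau$ costs another $O(1)$ and leaves $\int_0^t(\dot\alpha p+\frac12\dot\nu p^2)\dd s$.
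\end{proof}

\begin{lem}\label{tail}
Assume {\rm(D)}. Then
\[
\lim_{T\to\infty}\ \sup_{0\le t\le T}\ \sum_{|\lambda_n|\ge2T^{2/5}}|\tilde w_n(t)|^2=0.
\]
\end{lem}

\begin{proof}
Let $\varepsilon:=T^{-1/4}$ and $\Delta:=\Delta(\varepsilon,T)$. We first use \eqref{diffid} with step size $\varepsilon$ to bound $I$ from above. Since $w$ is bounded and $d(p)\in L^2(\R^+)$, we obtain with \eqref{Delta}
\[
I(t)\le C\varepsilon^{-2}(1+\Delta)+C(1+T^{1/2}\Delta)=o(T^{4/5}),\qquad0\le t\le T.
\]
Next we use \eqref{diffid} with a step size $\tau\le\tau_T:=T^{-2/5}\le\varepsilon$. The integral on the left is non-negative by the monotonicity of $d_j$. Hence
\[
\|\delta_\tau w(t)\|^2\le\|\delta_\tau w(0)\|^2+\tau^2\,o(T^{4/5})=o(1),
\]
uniformly for $t\le T$ and $\tau\le\tau_T$. Here we used the continuity of $w$ at $t=0$. By \eqref{hbound} and \eqref{wtilde} we have $(\e^{\tau A}-I)\tilde w(t)=\delta_\tau w(t)+O(\tau)$, so this vector is also $o(1)$. We average its squared norm over $\tau\in(0,\tau_T)$. The claim follows because
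\[
\frac1{\tau_T}\int_0^{\tau_T}|\e^{\ii\lambda\tau}-1|^2\dd\tau=2-2\,\frac{\sin\lambda\tau_T}{\lambda\tau_T}\ge1\qquad\text{for }|\lambda|\tau_T\ge2.\qedhere
\]
\end{proof}

\begin{trm}\label{main}
Assume {\rm(A1)--(A3)} and {\rm(D)}. For every $y_0\in\HH$ the trajectory of the mild solution is precompact. Its $\omega$-limit set is a non-empty connected set of equilibria, and $y(t)$ approaches this set in the norm of $\HH$. In particular, the origin is globally asymptotically stable in $\HH$ if and only if $\EE=\{0\}$.
\end{trm}

\begin{proof}
Since $g\in L^5(\R^+)$, there are times $t_T\in[T/2,T]$ with $g(t_T)=o(T^{-1/5})$. We split $\tilde w(t_T)$ as in Lemma~\ref{split}. The condition $|\lambda_n|<2T^{2/5}$ implies $n^2\lesssim T^{2/5}$. So
\[
\sum_{|\lambda_n|<2T^{2/5}}|\tilde w_n(t_T)|^2\lesssim T^{2/5}\|w^\sharp\|_{-1}^2+\|w^\flat\|_1\|w^\flat\|_{-1}\lesssim T^{2/5}g(t_T)^2+\|\tilde w(t_T)\|_{-1},
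\]
and this tends to zero by \eqref{weakobs}. Together with Lemma~\ref{tail} we get $\tilde w(t_T)\to0$. Lemma~\ref{limit} now gives $y(t)-y^{q(t)}\to0$. Hence the trajectory is precompact, and its $\omega$-limit set is $\{y^q:q\in\Gamma\}$. Lyapunov stability of the origin follows from \eqref{energy}.
\end{proof}

\section{Loss of Asymptotic Stability}\label{S7}

We now show that the exponents in (D) cannot be increased. For this the case $\ell=2$ of the next theorem suffices. The general case shows that no finite smoothness of the controllers makes a condition on the dampers unnecessary.

\begin{trm}\label{counter}
Let $\ell\ge2$ be an integer, let $k_j(s)=K_js$ with $K_j\ge0$, and let $d_j$ satisfy {\rm(A1)} and $d_j(s)=O(|s|^{m_j})$ as $s\to0$, where
\[
m_1>\ell-\tfrac12,\qquad m_2>2\ell.
\]
Then there are controllers of class $C^\ell$ with $n_1=1$ and $n_2=4$ which satisfy {\rm(A3)} with $V_j(z_j)=\frac12|z_j|^2$ and $\det Da_j(0)\neq0$, such that \eqref{ivp} has a classical solution with
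\[
y(t)\rightharpoonup0\quad(t\to\infty),\qquad\|w(t)\|\ge\tfrac12\quad\text{for all }t\ge0.
\]
\end{trm}

\begin{proof}
We first construct a force $F(t)$ which moves the energy to higher and higher modes. Then we realize $-F$ as the output of a passive controller. By assumption we can fix $\gamma$ with
\[
\max\Big\{\frac1{2(m_1+1)},\frac1{m_2+1}\Big\}<\gamma<\frac1{2\ell+1}.
\]
Then $\eta:=\min\big\{2\gamma-\frac1{m_1+1},\,\gamma-\frac1{m_2+1}\big\}$ lies in $(0,1)$.

\step{Step 1 (Undamped beam)} Choose $\chi\in C_c^\infty(-1,1)$ with $\sum_{k\in\Z}\chi(s-k)^2=1$, and set $\chi_k(t):=\chi(\log t-k)$. On the support of $\chi_k$ we have $t\asymp\e^k$, and the $i$-th derivative of $\chi_k$ is $O(\e^{-ik})$. Let $N_k:=\lceil\e^{\gamma k}\rceil$ and $\Omega_k:=\lambda_{N_k}$. All sums below run over $k\ge k_0$, where $k_0$ is so large that the $N_k$ are distinct and at least $n_*$. We define
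\[
F(t):=\sqrt2\re\sum_k\beta_{N_k,2}^{-1}\,\dot\chi_k(t)\,\e^{\ii\Omega_kt}.
\]
Let $\mathbf b:=B(0,1)^\top$. Since $\la\mathbf b,e_n\ra=\beta_{n,2}$, we can write $\beta_{N_k,2}^{-1}\mathbf b=e_{N_k}+f_k$ with $f_k\perp e_{N_k}$ and $\|f_k\|\lesssim N_k$. By Lemma~\ref{spec}(i) there is $\tilde f_k\in D(A)$ with $(\ii\Omega_k-A)\tilde f_k=f_k$ and $\|\tilde f_k\|\lesssim1$. It satisfies $\|A\tilde f_k\|\lesssim N_k^2$. Now let
\begin{align*}
X^0(t)&:=\sqrt2\re\sum_k\chi_k(t)\e^{\ii\Omega_kt}e_{N_k},\\
X^1(t)&:=-\sqrt2\re\sum_k\int_t^\infty\dot\chi_k(s)\e^{\ii\Omega_ks}\e^{(t-s)A}f_k\dd s.
\end{align*}
Since $\e^{\ii\Omega_ks}\e^{(t-s)A}f_k=\partial_s\big(\e^{\ii\Omega_ks}\e^{(t-s)A}\tilde f_k\big)$, an integration by parts shows that the $k$-th integral is $O(\e^{-k})$ in $\XX$ and $O(\e^{-k}N_k^2)$ in $D(A)$. It vanishes for $t\ge\e^{k+1}$. Hence $X^1(t)\in D(A)$ and $\|X^1(t)\|\lesssim1/t$.

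By construction, $X:=X^0+X^1$ solves $\dot X=AX+\mathbf bF$. For $t\ge\e^{k_0}$ we have $\|X^0(t)\|=1$, and $X^0(t)$ involves at most four modes, all with $|n|\asymp t^\gamma$. So $P:=B^*X$ satisfies $|P_1|\lesssim t^{-2\gamma}$ and $|P_2|\lesssim t^{-\gamma}$, and therefore
\begin{equation}\label{Psmall}
\|P_j\|_{L^{m_j+1}(t,\infty)}\lesssim t^{-\eta},\qquad j=1,2.
\end{equation}

\step{Step 2 (Damped beam)} For a large $t_0$ let $w$ be the solution of
\begin{equation}\label{forced}
\dot w=Aw-Bd(p)+\mathbf bF,\qquad p=B^*w,\qquad w(t_0)=X(t_0),
\end{equation}
and let $r:=w-X$. The constants below do not depend on $t_0$. As long as $\|r\|\le1$, the function $p$ is bounded, and so $|d_j(p_j)|^{1+1/m_j}\lesssim d_j(p_j)p_j$. By \eqref{prod} and Young's inequality,
\[
\frac12\frac{\mathrm d}{\mathrm dt}\|r\|^2=-d(p)\cdot(p-P)\le\sum_{j}\Big(C|P_j|^{m_j+1}-C^{-1}|d_j(p_j)|^{1+1/m_j}\Big).
\]
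If $t_0$ is large, \eqref{Psmall} thus shows that $w$ exists for all $t\ge t_0$, with
\begin{equation}\label{rsmall}
\|r(t)\|\le\tfrac14,\qquad\|w(t)\|\ge\tfrac12,\qquad\|d_j(p_j)\|_{L^{1+1/m_j}(t_0,\infty)}\le1.
\end{equation}

Next we estimate the work done by $F$. By \eqref{prod}, the function
\[
R(t):=\frac12-\frac12\|X(t)\|^2-\la X(t),r(t)\ra+\int_t^\infty d(p)\cdot P\dd s
\]
satisfies $\dot R=-Fp_2$. The integral is $O(t^{-\eta})$ by \eqref{Psmall} and \eqref{rsmall}. For $|n|\asymp t^\gamma$, Duhamel's formula and H\"older's inequality give
\[
|r_n(t)|\le\sum_j|\beta_{n,j}|\int_{t_0}^t|d_j(p_j)|\dd s\lesssim t^{-2\gamma+\frac1{m_1+1}}+t^{-\gamma+\frac1{m_2+1}}\lesssim t^{-\eta}.
\]
Thus $\la X^0,r\ra=O(t^{-\eta})$. The remaining terms are $O(1/t)$, and we conclude that
\begin{equation}\label{R}
|R(t)|\lesssim t^{-\eta},\qquad t\ge t_0.
\end{equation}

\step{Step 3 (Controllers)} For the first controller we take $a_1(z_1)=-z_1$ and $b_1=c_1=0$. The second one has the state $z_2=(\zeta_0,\zeta_1)\in\C^2\cong\R^4$. The modulus of $\zeta_0$ will serve as a clock, the modulus of $\zeta_1$ as an energy reservoir, and the two phases will generate the frequencies $\Omega_k$. Choose an integer $N\ge2$ so large that $\sigma:=1/(2N)$ satisfies
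\begin{equation}\label{sigma}
2\sigma<\eta,\qquad\ell\sigma<2\gamma,\qquad(2\ell+1)\gamma+(\ell+1)\sigma<1.
\end{equation}
Let $[k]\in\{0,1\}$ be the parity of $k$, and $\mu_k:=\lceil\Omega_k\rceil\asymp\e^{2\gamma k}$. Let $\tilde\chi\in C_c^\infty(-1,1)$ equal $1$ on an interval containing the support of $\chi$. For $i=0,1$ we set
\[
\theta_i(t):=1+\sum_{[k]=i}\tilde\chi(\log t-k)\Big(\frac{\Omega_k}{\mu_k}-1\Big),\qquad\Theta_i(t):=\int_0^t\theta_i(s)\dd s.
\]
The terms of this sum have disjoint supports. So $\mu_k\theta_{[k]}=\Omega_k$ on an interval containing the support of $\chi_k$. On this interval we therefore have
\begin{equation}\label{phase}
\e^{\ii\Omega_kt}=\epsilon_k\,\e^{\ii\mu_k\Theta_{[k]}(t)}
\end{equation}
with a constant $\epsilon_k\in\C$ of modulus one. Let $\Psi\in C_c^\infty(0,\infty)$ equal $1$ on $[\frac14,\frac94]$. With $\vartheta:=|\zeta_0|^{-2N}$ we define
\begin{align*}
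a_2(z_2)&:=\Big(\big(\ii\theta_i(\vartheta)-\sigma|\zeta_i|^{2N}\big)\zeta_i\Big)_{i=0,1},\\
c_2(z_2)&:=-\sqrt2\,\Psi\Big(\frac{|\zeta_1|^2}{|\zeta_0|^2}\Big)\re\sum_k\beta_{N_k,2}^{-1}\,\epsilon_k\,\dot\chi_k(\vartheta)\Big(\frac{\zeta_{[k]}}{|\zeta_{[k]}|}\Big)^{\mu_k},\\
b_2(z_2)&:=\Big(0,\ c_2(z_2)\frac{\zeta_1}{|\zeta_1|^2}\Big).
\end{align*}
Here $\theta_i(\vartheta):=1$ if $\zeta_0=0$, and $b_2:=0$, $c_2:=0$ if $\zeta_0\zeta_1=0$.

All terms of these series are smooth functions on $\C^2$. The $k$-th term of $\theta_i(\vartheta)$ is supported where $|\zeta_0|\asymp\e^{-\sigma k}$, and its $C^\ell$ norm is $O(\mu_k^{-1}\e^{\ell\sigma k})$. The $k$-th terms of $b_2$ and $c_2$ are supported where $|\zeta_0|\asymp|\zeta_1|\asymp\e^{-\sigma k}$, and their $C^\ell$ norms are $O(N_k\e^{-k}\mu_k^\ell\e^{(\ell+1)\sigma k})$. By \eqref{sigma} these bounds are summable, so $a_2,b_2,c_2\in C^\ell$. The Jacobian $Da_2(0)$ is multiplication by $\ii$. For $V_2=\frac12|z_2|^2$ we find
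\[
\nabla V_2\cdot a_2=-\sigma\big(|\zeta_0|^{2N+2}+|\zeta_1|^{2N+2}\big),\qquad\nabla V_2\cdot b_2=c_2.
\]
Hence (A3) holds. Note that the controller does not depend on $t_0$.

\step{Step 4 (Closed loop)} The function $U(t):=t^{-1/N}$ solves $\dot U=-U^{N+1}/N$. By \eqref{R} and \eqref{sigma} we can fix $t_0$ so large that also $|2R|\le U/4$ on $[t_0,\infty)$. Let $Y$ solve
\[
\dot Y=-\tfrac1N(Y+2R)^{N+1},\qquad Y(t_0)=U(t_0).
\]
Since $(7/4)^{N+1}>2$ and $(3/4)^{N+1}<1/2$, the functions $2U$ and $U/2$ are a strict super- and subsolution, respectively. So $Y$ exists globally and stays between them. Consequently $E:=Y+2R$ satisfies
\[
\tfrac14\le E/U\le\tfrac94,\qquad\dot E=-2\sigma E^{N+1}-2Fp_2.
\]
We set $\zeta_0:=\sqrt U\e^{\ii\Theta_0}$ and $\zeta_1:=\sqrt E\e^{\ii\Theta_1}$. Along this curve $\vartheta=t$ and $\Psi=1$, and \eqref{phase} gives $c_2(z_2(t))=-F(t)$. The equations for $U$ and $E$ now show that $\dot z_2=a_2(z_2)+b_2(z_2)p_2$. In view of \eqref{forced}, the function $y=(w,0,z_2)$ solves \eqref{ivp} on $[t_0,\infty)$. It is a classical solution, because $w(t_0)\in D(A)$. It converges weakly to zero by Lemma~\ref{weak}, and $\|w\|\ge\frac12$ by \eqref{rsmall}. A shift in time completes the proof.
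\end{proof}

For linear springs the origin is the only equilibrium. So Theorems~\ref{main} and~\ref{counter} together yield:

\begin{cor}\label{classif}
Let $d_j(s)=|s|^{m_j-1}s$ with $m_1,m_2\ge1$. The following are equivalent:
\begin{enumerate}
\item[(i)] For all springs and controllers satisfying {\rm(A2)} and {\rm(A3)}, every mild solution approaches the set of equilibria in $\HH$.
\item[(ii)] The same holds for every classical solution.
\item[(iii)] $m_1\le3/2$ or $m_2\le4$.
\end{enumerate}
\end{cor}

\begin{rem}
For $d_j(s)=s^5$ and $K_j>0$, the system of Theorem~\ref{counter} has all the properties listed after (D), except for $d_j'(0)>0$. Its second controller is only weakly damped, as $Da_2(0)$ has imaginary eigenvalues. In particular, these properties do not imply the bound $|\nabla V_j\cdot a_j|\gtrsim|z_j|^2$ near the origin, which is used in \cite{MSAK}. Theorem~\ref{main} does not need it. If this bound holds and $\operatorname{Hess}V_j(0)>0$, then $Da_j(0)$ is a Hurwitz matrix. That is the situation of the next section.
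\end{rem}

\section{Decay Rate}\label{S8}

\begin{trm}\label{rate}
In addition to {\rm(A1)--(A3)}, let $d_j\in C^1(\R)$ with $d_j'(0)>0$, and let all eigenvalues of $Da_j(0)$ have negative real part, for $j=1,2$. Then every classical solution which converges to zero satisfies
\[
\|y(t)\|_\HH=o(1/t)\qquad(t\to\infty).
\]
If $\EE=\{0\}$, this applies to all classical solutions.
\end{trm}

\begin{proof}
The last sentence follows from Theorem~\ref{main}. After a shift in time we may assume that $y$ stays in a small neighborhood of the origin. Let $Z:=(p,z_1,z_2)$.

\step{Step 1 (Energy and dissipation)} By \eqref{energy}, $\int_t^\infty|p|^2\dd s\lesssim H(y(t))\lesssim\|y(t)\|_\HH^2$. Choose $S_j>0$ with $S_jDa_j(0)+Da_j(0)^\top S_j=-I$. Then $\frac{\mathrm d}{\mathrm dt}z_j^\top S_jz_j\le-\frac12|z_j|^2+Cp_j^2$, and so also $\int_t^\infty|z|^2\dd s\lesssim\|y(t)\|_\HH^2$. Conversely, \eqref{energy} gives $\|w(t)\|^2\lesssim H(y(t))\lesssim\int_t^\infty|Z|^2\dd s$. Since $|\dot z|\lesssim|Z|$, the same bound holds for $|z(t)|^2$. Thus
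\begin{equation}\label{equiv}
\|y(t)\|_\HH^2\asymp\int_t^\infty|Z|^2\dd s.
\end{equation}
By \eqref{hbound}, the function $I$ of Lemma~\ref{diff} is therefore bounded. We have $D_\tau d(p)\cdot D_\tau p\gtrsim|D_\tau p|^2$, and $\Delta(\tau,T)\to0$ as $\tau\to0$ for fixed $T$. Letting $\tau\to0$ and then $t=T\to\infty$ in \eqref{diffid} yields $\dot p\in L^2(\R^+)$.

\step{Step 2 (Interpolation)} Define
\[
g_0(t)^2:=|Z(t)|^2+\|Z\|_{L^2(t,t+T_0)}^2,\qquad g_1(t):=g_0(t)+\|\dot p\|_{L^2(t,t+T_0)}.
\]
Both functions belong to $L^2(\R^+)$. Let $\hat w:=A^{-1}\dot w=\tilde w-A^{-1}Bd(p)$. By \eqref{weakobs} we have $\|\hat w\|_{-1}\lesssim g_0$. According to Proposition~\ref{exist}, $\dot w$ is a mild solution with output $\dot p$ and an input of size $O(|\dot p|+|Z|)$. So \eqref{obs} and Duhamel's formula give $\|\hat w\|_1\asymp\|\dot w\|_{-1}\lesssim g_1$. Hence $\|\hat w\|^2\lesssim g_0g_1$. Now
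\[
w=\hat w+A^{-1}B\big(d(p)+c(z)+\kappa(q)\big),
\]
and the term $\kappa(q)=O(\|w\|^2)$ can be absorbed by the left hand side. We conclude that $\|y\|_\HH^2\lesssim g_0g_1$.

\step{Step 3 (Differential inequality)} Let $\Phi(t):=\int_t^\infty g_0^2\dd s$. By \eqref{equiv} and Step 2, $\Phi\asymp\|y\|_\HH^2\lesssim g_0g_1$. We may assume $\Phi>0$. Since $g_0^2/\Phi^2$ is the derivative of $1/\Phi$, the Cauchy-Schwarz inequality gives
\[
t^2\lesssim\Big(\int_t^{2t}\frac{g_0g_1}\Phi\dd s\Big)^2\le\frac1{\Phi(2t)}\int_t^{2t}g_1^2\dd s.
\]
The last integral tends to zero. Hence $\Phi(t)=o(t^{-2})$.
\end{proof}

\begin{rem}
The rate cannot be improved under these hypotheses, as the following standard argument for the linear case shows. Let $d_j(s)=s$, $\kappa_j=0$, $b_j=c_j=0$, $w(0)=\sqrt2\re e_n$, and $X(t)=\e^{tA}w(0)$. By \eqref{prod}, $\frac{\mathrm d}{\mathrm dt}\|w-X\|^2\le\frac12|B^*X|^2\lesssim n^{-2}$. So $\|w(t_n)\|\ge\frac12$ at a time $t_n\asymp n^2\asymp\|Aw(0)\|$. By the uniform boundedness principle, for every positive function $\varrho(t)\to0$ there is a classical solution whose norm is not $O(\varrho(t)/t)$. In the contractive setting of \cite{PS}, the bound $O(1/t)$ for the homogeneous beam would also follow from their abstract theorem combined with \eqref{obs}.
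\end{rem}

\section{Conclusions}

Strict passivity of the feedback guarantees that the beam approaches its equilibria weakly, but not in the energy norm. Norm convergence depends on whether the dampers act faster than the controllers can shift energy to high frequencies. For $C^2$ controllers and power law dampers this question is now answered completely, with the critical exponents $3/2$ and $4$. In the convergent range the result covers all solutions of finite energy. We have not determined the critical exponents for smaller classes of controllers, such as smoother or locally exponentially stable ones. For these, condition (D) is sufficient but may not be necessary.

\appendix
\section{The Operator $A$}

\begin{proof}[Proof of Lemma~\ref{spec}]
The map $u\mapsto(u,u'(L),u(L))$ embeds $\tilde H_0^2$ densely and compactly into $L^2(0,L)\times\R^2$. We equip the latter space with the weights $\rho,J,M$. The form $\Lambda\int_0^L|u''|^2\dd x+K_1|u'(L)|^2+K_2|u(L)|^2$ then defines a positive self-adjoint operator with compact inverse, and $A$ is the associated first order operator. So $A$ is skew-adjoint with compact inverse. Let $0<\lambda_1^2\le\lambda_2^2\le\dots$ be the eigenvalues of the form, with $\lambda_n>0$, and let $\phi_n$ be real orthonormal eigenfunctions. They solve
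\begin{gather}
\Lambda\phi''''=\rho\lambda^2\phi,\qquad\phi(0)=\phi'(0)=0,\nonumber\\
\Lambda\phi'''(L)=(K_2-M\lambda^2)\phi(L),\qquad\Lambda\phi''(L)=(J\lambda^2-K_1)\phi'(L).\label{eigbc}
\end{gather}
The required basis is
\[
e_{\pm n}=\tfrac1{\sqrt2}\big[\pm\phi_n/(\ii\lambda_n),\ \phi_n,\ J\phi_n'(L),\ M\phi_n(L)\big]^\top,
\]
with $\lambda_{-n}=-\lambda_n$ and $\beta_{\pm n}=\frac1{\sqrt2}(\phi_n'(L),\phi_n(L))$. If a solution satisfies $\phi(L)=\phi'(L)=0$, then by \eqref{eigbc} all its Cauchy data at $x=L$ vanish, and $\phi=0$. This proves (iii).

For the asymptotics let $\mu:=(\rho\lambda^2/\Lambda)^{1/4}$ be large, and write
\[
\phi(x)=C_1\cos\mu x+C_2\sin\mu x+C_3\e^{-\mu x}+C_4\e^{-\mu(L-x)}.
\]
We solve the four boundary conditions for $\phi(0)$, $\mu^{-1}\phi'(0)$, $\phi(L)$, and $\mu^{-1}\phi'(L)$. This gives a homogeneous system for $(C_1,\dots,C_4)$ with the matrix
\[
\begin{bmatrix}1&0&1&0\\0&1&-1&0\\\cos\mu L&\sin\mu L&0&1\\-\sin\mu L&\cos\mu L&0&1\end{bmatrix}+O(\mu^{-1}),
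\]
where the $\mu$-derivative of the remainder is also $O(\mu^{-1})$. Its determinant is $-2\cos\mu L+O(\mu^{-1})$, and its rank is at least three. So the large eigenvalues are simple, and $\mu_nL=(n+n_0+\frac12)\pi+O(1/n)$ for a fixed integer $n_0$. This yields (i).

With $s_n:=\sin\mu_nL=\pm1+o(1)$, the kernel consists of the vectors $C_1\big((1,-1,-1,s_n)+O(1/n)\big)$. Consequently
\[
\mu_n^{-2}\phi_n''(L)=C_1(2s_n+o(1)),\qquad\mu_n^{-3}\phi_n'''(L)=C_1(2s_n+o(1)).
\]
By \eqref{eigbc} we get $|\phi_n'(L)|\asymp|C_1|n^{-2}$ and $|\phi_n(L)|\asymp|C_1|n^{-1}$. Since $\int_0^L\phi_n^2\dd x=C_1^2(L+o(1))$, the normalization forces $|C_1|\asymp1$. This proves (ii).
\end{proof}

\end{document}
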